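\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Spectra of complete sentences]{Every characterizable cardinal is characterized by a complete (Scott) sentence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Lw}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\ch}{\ensuremath{\mathcal{CH}_{\omega_1,\omega}}}
\newcommand{\homch}{\ensuremath{\mathcal{HCH}_{\omega_1,\omega}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ag}{Ag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
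\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
An \Lw-sentence characterizes $\kappa$ if it has a model of size $\kappa$ and none of size $\kappa^+$. Souldatos proved that if a complete sentence characterizes $\aleph_\beta$, then a complete sentence characterizes $2^{\aleph_{\beta+\beta_1}}$ whenever $0<\beta_1<\omega_1$. He asked about $\beta_1=0$, about arbitrary powers, and whether completeness restricts the characterizable cardinals at all.

We prove in ZFC that for every \Lw-sentence with an infinite model there is a complete sentence with models in exactly the same infinite cardinalities (theorem \ref{spectra}). Moreover, every uncountable cardinal characterized by any sentence is homogeneously characterized by a complete one (theorem \ref{allhom}).

It follows that $2^\kappa$ and $\lambda^\kappa$ are homogeneously characterizable whenever $\kappa$ and $\lambda$ are characterizable (theorem \ref{powers}). It also follows that $\aleph_\omega$ is homogeneously characterizable, which refutes a conjecture of Souldatos.
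\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study, begun in \cite{Notes,Linear,Powerset}, of the cardinals that are characterized by complete sentences of \Lw. Its main question is the first open problem of \cite{Powerset}: can an arbitrary sentence characterize a cardinal that no complete sentence characterizes?

It is easy to characterize $\kappa^+$ or $2^\kappa$ by an incomplete sentence, given a sentence that characterizes $\kappa$. For complete sentences, each operation has so far needed its own construction. Malitz \cite{Malitz} and Baumgartner \cite{Baumgartner} treated the beth numbers, and Hjorth \cite{Hjorth} treated successors. The main theorem of \cite{Powerset} gives $2^{\aleph_{\beta+\beta_1}}$ for completely characterizable $\aleph_\beta$ and $0<\beta_1<\omega_1$. Further partial results are recalled in section \ref{known}.

We answer the main question negatively, by a single construction that applies to every sentence (theorems \ref{main} and \ref{spectra}). This gives closure under powerset with no exceptional case, and closure under all powers. It also shows that $\aleph_0$ is the only characterizable cardinal that is not homogeneously characterizable. Thus problems (1)--(4) of \cite{Powerset} are settled, and the conjecture stated there is false. The construction also produces a complete sentence whose spectrum has no largest element, as asked for in \cite{SS}.

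The idea is to record truth values by cardinalities. Given $\phi$, we attach an infinite set $W_\ell$ to every literal $\ell$ of a Skolemized form of $\phi$, with parameters from the structure being built. We regard $\ell$ as true if $W_\ell$ is uncountable. In a countable structure these sets carry no information, and this is why the resulting sentence is complete. In a structure of size at least $\aleph_2$, auxiliary colorings force the true literals to describe a model of $\phi$ of the same size.

Several ingredients come from earlier work. The colorings are a variant of Hjorth's colorings with finite agreement sets \cite{Hjorth}; see also \cite{Notes,LS}. Gluing structures along homogeneous sets goes back to \cite{Malitz,Baumgartner}. It was made systematic in \cite{BFKL,BS}, where generic surjections are also used to produce such sets. Colorings that bound one of the two sides of a bipartite graph appear, for incomplete sentences, in \cite{BKS}. What we add is the restriction of finite agreement to pairs that are \emph{apart} (definition \ref{defcomp}), and the coding of truth by cardinality.

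\subsection*{Basic Definitions}
All vocabularies are countable, and ``sentence'' means \Lw-sentence. For background see \cite{Keisler}. A satisfiable sentence is \emph{complete} if all its models satisfy the same sentences. By the downward L\"owenheim--Skolem theorem, a sentence with exactly one countable model up to isomorphism is complete, and is equivalent to the Scott sentence of that model.

\begin{definition}
The \emph{spectrum} $\Spec(\phi)$ is the class of infinite cardinals in which $\phi$ has a model. It is an initial segment of the infinite cardinals. If it has a largest element $\kappa$, then $\phi$ \emph{characterizes} $\kappa$, and $\kappa$ is \emph{characterizable}. The set of cardinals characterized by complete sentences is denoted by \ch.
\end{definition}

\begin{definition}
A unary predicate $P$ is \emph{completely homogeneous} for $\M$ if $P^\M$ is infinite and each of its permutations extends to an automorphism of $\M$. A complete sentence \emph{homogeneously characterizes} $\kappa$ if it characterizes $\kappa$, some predicate $P$ is completely homogeneous for its countable model, and $|P^\N|=\kappa$ in one of its models $\N$. The set of cardinals that are homogeneously characterized by some complete sentence is denoted by \homch.
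\end{definition}

When a unary predicate $U$ is distinguished, a model $\M$ has \emph{type} $(\kappa,\lambda)$ if $|\M|=\kappa$ and $|U^\M|=\lambda$.

\section{Comparator Construction}\label{comparators}

In this section we describe a structure that can be attached to four sets $S,A,B,C$. When $S$ is large enough, it exists exactly if $\min\{|A|,|B|\}\le|C|$. In the countable case it is unique over the four sets, so it imposes no structure on them.

\begin{definition}\label{defcomp}
Let $S,A,B,C$ be infinite sets, which may overlap. Let $Y,Z$ be disjoint sets, with functions
\[s:Y\to S,\qquad a:Z\to A,\qquad b:Z\to B,\qquad c:Y\times Z\to C.\]
Call $z,z'\in Z$ \emph{apart} if $a(z)\ne a(z')$ and $b(z)\neq b(z')$, and put
\[\Ag(z,z')=\{y\in Y: c(y,z)=c(y,z')\}.\]
A partial function $g$ from $Z$ to $C$ is \emph{proper} if $g(z)\ne g(z')$ whenever $z,z'\in\dom g$ are apart.

We call $\G=(Y,Z,s,a,b,c)$ a \emph{comparator over} $(S,A,B,C)$ if the following hold.
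\begin{enumerate}[(G1)]
\item If $z,z'$ are apart, then $\Ag(z,z')$ is finite.
\item For every $s_0\in S$ and every finite proper $g$, there are infinitely many $y\in Y$ such that $s(y)=s_0$ and $c(y,z)=g(z)$ for all $z\in\dom g$.
\item Let $a_0\in A$ and $b_0\in B$, let $E\subseteq Y$ and $F\subseteq Z$ be finite, and let $h:E\to C$. Then there is $z\in Z\setminus F$ such that
\begin{itemize}
\item $a(z)=a_0$ and $b(z)=b_0$,
\item $c(y,z)=h(y)$ for all $y\in E$, and
\item $\Ag(z,z')\subseteq E$ for every $z'\in F$ that is apart from $z$.
\end{itemize}
\end{enumerate}
\end{definition}

By (G2) with $g$ empty, $s$ is onto. By (G3) with $E$ and $F$ empty, every pair in $A\times B$ has the form $(a(z),b(z))$.

\begin{lemma}\label{bound}
Suppose that there is a comparator over $(S,A,B,C)$, and that $|C|<|A|$ and $|C|<|B|$. Then $|S|\le|C|^+$.
\end{lemma}
\begin{proof}
Let $\mu=|C|^+$. Choose pairwise distinct $a_\xi\in A$ and pairwise distinct $b_\xi\in B$ for $\xi<\mu$. Choose $z_\xi$ with $a(z_\xi)=a_\xi$ and $b(z_\xi)=b_\xi$. The $z_\xi$ are pairwise apart. For each $y\in Y$, the map $\xi\mapsto c(y,z_\xi)$ from $\mu$ to $C$ is not injective. Hence
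\[Y=\bigcup_{\xi<\eta<\mu}\Ag(z_\xi,z_\eta).\]
By (G1), $|Y|\le\mu$. Since $s$ is onto, $|S|\le\mu$.
\end{proof}

\begin{lemma}\label{exists}
If $\min\{|A|,|B|\}\le|C|$, then there is a comparator over $(S,A,B,C)$ with $|Y|,|Z|\le|S|+|A|+|B|+|C|$.
\end{lemma}
\begin{proof}
Definition \ref{defcomp} is symmetric in $(A,a)$ and $(B,b)$, so assume $|A|\le|C|$. Partition $C$ into infinite sets $C_u$, $u\in A$.

We define increasing sequences of sets $Y^n$ and $Z^n$, starting with $Y^0=Z^0=\emptyset$.
\begin{itemize}
\item $Y^{n+1}$ consists of $Y^n$ and all tuples $y=(0,n,s_0,g)$, where $s_0\in S$ and $g$ is a finite proper partial function from $Z^n$ to $C$. Put $s(y)=s_0$ and $g_y=g$.
\item $Z^{n+1}$ consists of $Z^n$ and all tuples $z=(1,n,a_0,b_0,h)$, where $a_0\in A$, $b_0\in B$ and $h$ is a finite partial function from $Y^n$ to $C$. Put $a(z)=a_0$, $b(z)=b_0$ and $h_z=h$.
\end{itemize}
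Properness refers only to $a$ and $b$, so this recursion makes sense. Let $Y=\bigcup_nY^n$ and $Z=\bigcup_nZ^n$. These sets satisfy the required cardinality bound.

If $z\in\dom g_y$, then $z$ was added at an earlier stage than $y$. If $y\in\dom h_z$, then $y$ was added at an earlier stage than $z$. So these two cases exclude each other, and we can define
\[
c(y,z)=\begin{cases}
g_y(z) & \text{if } z\in\dom g_y,\\
h_z(y) & \text{if } y\in\dom h_z,\\
\text{some element of } C_{a(z)}\setminus\ran g_y & \text{otherwise.}
\end{cases}
\]

\begin{claim}\label{agreement}
If $z,z'$ are apart, then $\Ag(z,z')\subseteq\dom h_z\cup\dom h_{z'}$.
\end{claim}
\begin{proof}
Let $y\notin\dom h_z\cup\dom h_{z'}$. If both $z$ and $z'$ lie in $\dom g_y$, then $c(y,z)\neq c(y,z')$ because $g_y$ is proper. If exactly one of them does, then exactly one of the two colors lies in $\ran g_y$. If neither does, then the two colors lie in the disjoint sets $C_{a(z)}$ and $C_{a(z')}$.
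\end{proof}

The claim gives (G1). For (G2), take $y=(0,n,s_0,g)$ for any $n$ with $\dom g\subseteq Z^n$.

For (G3), let $a_0,b_0,E,F,h$ be given, and put
\[E_1=E\cup\bigcup_{z'\in F}\dom h_{z'}.\]
This set is finite. Since $C$ is infinite, we can extend $h$ to $h_1:E_1\to C$ so that
\begin{equation}\label{avoid}
h_1(y)\notin\{c(y,z'):z'\in F\}\qquad\text{for all } y\in E_1\setminus E.
\end{equation}
Choose $n$ with $E_1\subseteq Y^n$ and $F\subseteq Z^n$, and let $z=(1,n,a_0,b_0,h_1)$. Then $z\notin F$, and the first two conditions of (G3) hold. If $z'\in F$ is apart from $z$, then $\Ag(z,z')\subseteq E_1$ by claim \ref{agreement}. Hence $\Ag(z,z')\subseteq E$ by \eqref{avoid}.
\end{proof}

\begin{lemma}\label{unique}
Let $\G$ and $\G'$ be comparators over $(S,A,B,C)$ and $(S',A',B',C')$, with all the sets involved countable. Suppose that a map $f$ restricts to bijections $S\to S'$, $A\to A'$, $B\to B'$ and $C\to C'$. Then there are bijections $i:Y\to Y'$ and $j:Z\to Z'$ such that, for all $y$ and $z$,
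\begin{equation}\label{commute}
\begin{aligned}
s'(i(y))&=f(s(y)), & c'(i(y),j(z))&=f(c(y,z)),\\
a'(j(z))&=f(a(z)), & b'(j(z))&=f(b(z)).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
After composing $s,a,b,c$ with $f$, we may assume that $f$ is the identity. Call a pair of finite sets $E\subseteq Y$, $F\subseteq Z$ \emph{closed} if $\Ag(z,z')\subseteq E$ whenever $z,z'\in F$ are apart. Use the same term in $\G'$. Enlarging $E$ by finitely many elements keeps a pair closed.

A \emph{match} is a pair of bijections $i:E\to E'$, $j:F\to F'$ that satisfy \eqref{commute} on their domains, where $(E,F)$ and $(E',F')$ are closed. For such $j$, two elements are apart if and only if their images are. The empty pair is a match. We show that every match extends to one whose domain contains a given element.

Case I: the element is $y\in Y\setminus E$. Define $g:F'\to C$ by $g(j(z))=c(y,z)$. Since $(E,F)$ is closed and $y\notin E$, the function $g$ is proper. By (G2) in $\G'$, there is $y'\notin E'$ with $s'(y')=s(y)$ and $c'(y',j(z))=c(y,z)$ for all $z\in F$. Put $i(y)=y'$.

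Case II: the element is $z\in Z\setminus F$. By (G1) and finitely many applications of case I, we may assume that $E$ contains $\Ag(z,z_1)$ for every $z_1\in F$ apart from $z$. Then $(E,F\cup\{z\})$ is closed. Apply (G3) in $\G'$ to $a(z)$, $b(z)$, $E'$, $F'$ and the function $h(i(y))=c(y,z)$. This gives $z'\notin F'$ such that $(E',F'\cup\{z'\})$ is closed and \eqref{commute} continues to hold when we put $j(z)=z'$.

By symmetry, the range of a match can be extended in the same way. A back-and-forth argument finishes the proof.
\end{proof}

\section{Known Theorems}\label{known}

We first recall what was known about \ch\ and \homch, besides the main theorem of \cite{Powerset}.
\begin{itemize}
\item If $\kappa\in\homch$, then $2^\kappa\in\homch$ \cite{Baumgartner}.
\item If $\kappa\in\ch$, then $\kappa^+\in\ch$, at least one of $\kappa$ and $\kappa^+$ is in \homch, and $\kappa^{\aleph_0}\in\homch$ \cite{Hjorth,Notes}.
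\item If $\kappa\in\ch$ and $\alpha<\omega_1$, then $\kappa^{\aleph_\alpha}\in\ch$ \cite{Linear}.
\item If $0<n<\omega$, then $\aleph_n\in\homch$ \cite{BKL}.
\end{itemize}
Our proofs do not use these results. The next two theorems are used only in remark \ref{sharp} and section \ref{consequences}.

\begin{theorem}[Hjorth \cite{Hjorth}]\label{hjorth}
$\aleph_0\notin\homch$.
\end{theorem}

\begin{theorem}[Sinapova--Souldatos \cite{SS}]\label{kurepa}
There is an explicit sentence $\psi$ such that, provably in ZFC, an infinite cardinal $\kappa$ is in $\Spec(\psi)$ if and only if $\kappa\le2^{\aleph_0}$ or some Kurepa tree has at least $\kappa$ cofinal branches. It is consistent that $\Spec(\psi)=[\aleph_0,\aleph_{\omega_1}]$. Relative to a Mahlo cardinal, it is consistent that $2^{\aleph_1}$ is weakly inaccessible and $\Spec(\psi)=[\aleph_0,2^{\aleph_1})$.
\end{theorem}

We also need the classical Skolem normal form. We write $\approx$ for the equality symbol, and we allow relation and function symbols of arity $0$. A \emph{literal} is an atomic formula or the negation of one. A \emph{clause} is a non-empty countable set $D(\bar v)$ of literals in finitely many variables $\bar v$. It stands for the sentence $\forall\bar v\bigvee D(\bar v)$.

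\begin{lemma}\label{skolem}
For every sentence $\phi$ in a vocabulary $\tau$, there are a countable vocabulary $\sigma\supseteq\tau$ and a countable set $T$ of $\sigma$-clauses such that the models of $\phi$ are exactly the $\tau$-reducts of the models of $T$.
\end{lemma}
\begin{proof}
Write $\phi$ using only $\neg$, $\bigwedge$ and $\exists$. It has countably many subformulas, each with finitely many free variables. For each subformula $\theta$, with free variables $\bar v$, add a relation symbol $R_\theta$ and write $[\theta]$ for $R_\theta(\bar v)$. If $\theta$ is existential, add a function symbol $F_\theta$ as well. Let $T$ consist of $\{[\phi]\}$ and the following clauses:
\begin{itemize}
\item for atomic $\theta$: $\{\neg[\theta],\theta\}$ and $\{[\theta],\neg\theta\}$;
\item for $\theta=\neg\eta$: $\{[\theta],[\eta]\}$ and $\{\neg[\theta],\neg[\eta]\}$;
\item for $\theta=\bigwedge\Phi$: $\{\neg[\theta],[\eta]\}$ for each $\eta\in\Phi$, and $\{[\theta]\}\cup\{\neg[\eta]:\eta\in\Phi\}$;
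\item for $\theta=\exists w\,\eta$: $\{\neg[\eta],[\theta]\}$ and $\{\neg[\theta],[\eta]'\}$, where $[\eta]'$ is $[\eta]$ with $F_\theta(\bar v)$ substituted for $w$.
\end{itemize}
By induction, $[\theta]$ is equivalent to $\theta$ in every model of $T$, so every such model satisfies $\phi$. Conversely, expand a model of $\phi$ by interpreting each $R_\theta$ as $\theta$ and each $F_\theta$ as a Skolem function.
\end{proof}

\section{Complete Sentences}\label{complete}

We prove the main theorem in a two-cardinal form, which takes no extra work.

\begin{theorem}\label{main}
Let $\phi$ be a sentence in a vocabulary with a distinguished unary predicate $U$. There is a complete sentence $\phi^*$, with unary predicates $P$ and $Q$, such that the following hold.
\begin{enumerate}
\item In every model of $\phi^*$, the sets $P$ and $Q$ are disjoint and infinite. If $\N,\N'$ are countable models of $\phi^*$, then any two bijections $P^\N\to P^{\N'}$ and $Q^\N\to Q^{\N'}$ extend jointly to an isomorphism.
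\item If $\N\models\phi^*$, $|\N|=\kappa$, $|Q^\N|=\lambda$ and $\kappa\ge\lambda^{++}$, then $\phi$ has a model of type $(\kappa,\lambda)$.
\item Let $\kappa\ge\lambda\ge\aleph_0$. If $\kappa=\lambda$, or if $\phi$ has a model of type $(\kappa,\lambda)$, then $\phi^*$ has a model $\N$ with $|\N|=|P^\N|=\kappa$ and $|Q^\N|=\lambda$.
\end{enumerate}
\end{theorem}

The proof has three stages. First we turn the existence of a model of $\phi$ into a propositional problem (lemma \ref{herbrand}). Then we define the models of $\phi^*$ (definition \ref{deftower} and lemma \ref{axioms}). Finally we prove the three parts of the theorem in lemmas \ref{iso}, \ref{decode} and \ref{build}.

Fix $\sigma$ and $T$ for $\phi$ as in lemma \ref{skolem}. Add to $T$ the equality axioms for $\sigma$, that is, reflexivity, symmetry, transitivity and congruence for each symbol. Each of these is a finite clause, and adding them does not change the models of $T$.

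Given a set $X$, regard its elements as new constant symbols. A \emph{term}, an \emph{atom} or a \emph{literal over} $X$ is a closed term, a closed atomic formula or a closed literal of the vocabulary $\sigma\cup X$.

\begin{definition}\label{defreq}
Let $Q\subseteq X$ be infinite sets. A \emph{requirement over} $X$ is a tuple $r$ of one of the following four kinds. Each comes with a set $D_r$ of literals over $X$.
\begin{enumerate}[(R1)]
\item $r=(1,D,\bar t)$, where $D(\bar v)\in T$ and $\bar t$ is a tuple of terms over $X$ of the same length as $\bar v$. Here $D_r=D(\bar t)$.
\item $r=(2,x,x')$, where $x,x'\in X$ are distinct. Here $D_r=\{\neg(x\approx x')\}$.
\item $r=(3,q)$, where $q\in Q$. Here $D_r=\{U(q)\}$.
\item $r=(4,t)$, where $t$ is a term over $X$. Here
\[D_r=\{\neg U(t)\}\cup\{t\approx q:q\in Q\}.\]
\end{enumerate}
A \emph{solution over} $X$ is a set $H$ of literals over $X$ that meets every $D_r$ and does not contain both an atom and its negation. A \emph{test over} $X$ is a requirement over $X$ or an atom over $X$.
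\end{definition}

Note that $0<|D_r|\le|Q|$, and that $D_r$ depends only on $r$ and $Q$. Each test mentions only finitely many elements of $X$. The next lemma is the usual term model argument.

\begin{lemma}\label{herbrand}
Let $Q\subseteq X$ be infinite, with $|X|=\kappa$ and $|Q|=\lambda$.
\begin{enumerate}[(a)]
\item If there is a solution over $X$, then $\phi$ has a model of type $(\kappa,\lambda)$.
\item If $\kappa>\lambda$ and $\phi$ has a model of type $(\kappa,\lambda)$, then there is a solution over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $H$ be a solution. Declare an atom true if it belongs to $H$, and false otherwise. Every literal in $H$ is then true, so every $D_r$ contains a true literal. By (R1) for the equality axioms, the relation ``$t\approx t'$ is true'' is a congruence on the terms over $X$, and it respects the truth of atoms. So the terms modulo this congruence form a structure $\M$ in which exactly the true atoms hold.

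Every element of $\M$ is the value of a term, so $\M\models T$ by (R1). Hence $\M\models\phi$. There are $\kappa$ terms, and by (R2) the elements of $X$ have distinct values. Thus $|\M|=\kappa$. By (R3) and (R4), $U^\M$ is the set of values of the elements of $Q$. Thus $|U^\M|=\lambda$.

(b) Expand the given model to a model $\M$ of $T$. Since $\kappa>\lambda$, there is a bijection from $X$ onto $\M$ that maps $Q$ onto $U^\M$. Use it to interpret the constants, and let $H$ be the set of literals that hold.
\end{proof}

\begin{definition}\label{deftower}
A \emph{tower} consists of the following data.
\begin{enumerate}
\item Sets $X_0\subseteq X_1\subseteq\cdots$ with union $X$, and a partition of $X_0$ into two infinite sets $P$ and $Q$. The \emph{level} of a literal over $X$ is the least $n$ such that it is a literal over $X_n$.
\item An infinite set $W_\ell$ for each literal $\ell$ over $X$. For a requirement $r$, we put $C_r=\bigcup_{\ell\in D_r}W_\ell$.
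\item For each $n$ and each test $e$ over $X_n$, a comparator $\G_{n,e}$, with underlying sets $Y_{n,e}$ and $Z_{n,e}$, over
\[
\begin{cases}
(X_n,\,X_n,\,X_n,\,C_r) & \text{if $e$ is a requirement $r$},\\
(X_n,\,W_p,\,W_{\neg p},\,Q) & \text{if $e$ is an atom $p$}.
\end{cases}
\]
\end{enumerate}
These data must satisfy one further condition.
\begin{enumerate}
\setcounter{enumi}{3}
\item For each $n$, the set $X_{n+1}\setminus X_n$ is the disjoint union of the sets $W_\ell$, for $\ell$ of level $n$, and the sets $Y_{n,e}$ and $Z_{n,e}$, for $e$ a test over $X_n$.
\end{enumerate}
\end{definition}

The four sets under $\G_{n,e}$ involve only $X_n$ and the sets $W_\ell$ of level at most $n$. Since the literals range over all of $X$, the elements of the $W_\ell$ and of the comparators themselves occur as constants. This is what will bound the size of the whole tower.

\begin{lemma}\label{axioms}
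Towers can be regarded as structures with universe $X$ in a countable relational vocabulary, and as such they are exactly the models of a sentence $\phi^*$.
\end{lemma}
\begin{proof}
Count each clause of $T$ as a single symbol. Then a literal or a test over $X$ is a finite string made of elements of $X$ and symbols from a fixed countable alphabet. Replacing each occurrence of an element of $X$ by a blank gives the \emph{shape} $\pi$ of the string. If $\bar x$ lists the removed elements in order, with repetitions, we write the string as $\pi(\bar x)$. The string and the pair $(\pi,\bar x)$ determine each other, and there are countably many shapes. Filling the blanks of a shape gives a literal or test again, subject only to the conditions $x\ne x'$ in (R2) and $q\in Q$ in (R3).

The vocabulary has the following symbols:
\begin{itemize}
\item unary predicates $P$, $Q$ and $X_n$, for $n<\omega$;
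\item for each shape $\pi$ of a literal, a relation $W_\pi(\bar x,u)$, meaning $u\in W_{\pi(\bar x)}$;
\item for each $n$ and each shape $\pi$ of a test, six relations with parameters $\bar x$, which give the two sets of $\G_{n,\pi(\bar x)}$ and the graphs of its four functions. Their sections at $\bar x$ are required to be empty unless $\pi(\bar x)$ is a test over $X_n$.
\end{itemize}

A quantifier over literals or tests is a countable conjunction or disjunction over shapes, followed by finitely many ordinary quantifiers. Levels are expressed with the predicates $X_n$. In cases (R1)--(R3), the statement $u\in C_r$ is a countable disjunction of formulas $W_\pi(\bar x',u)$, where the entries of $\bar x'$ are among the parameters of $r$. In case (R4) it is
\[u\in W_{\neg U(t)}\ \vee\ \exists q\,\bigl(Q(q)\wedge u\in W_{t\approx q}\bigr).\]
Finiteness and infinity are expressible in \Lw. The quantifiers over finite sets and finite functions in (G2) and (G3) become countable conjunctions over their sizes. So each part of definition \ref{deftower} is expressed by a sentence, and $\phi^*$ is the conjunction of these.
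\end{proof}

\begin{lemma}\label{iso}
Given two countable towers, any two bijections $P\to P'$ and $Q\to Q'$ extend jointly to an isomorphism.
\end{lemma}
\begin{proof}
Let $f_0:X_0\to X_0'$ be the union of the two bijections. We construct an increasing sequence of bijections $f_n:X_n\to X_n'$.

Suppose that $f_n$ is given. By renaming constants, it maps the literals of level at most $n$ bijectively onto those of the second tower, preserving levels. Since $f_n[Q]=Q'$, it also maps the tests over $X_n$ bijectively onto the tests over $X_n'$, and it maps $D_r$ onto $D_{f_n(r)}$. We assume inductively that $f_n[W_\ell]=W'_{f_n(\ell)}$ for all $\ell$ of level less than $n$.

For each $\ell$ of level $n$, choose a bijection $W_\ell\to W'_{f_n(\ell)}$. This is possible because both sets are countably infinite. Let $f$ be the union of $f_n$ and these bijections. For every test $e$ over $X_n$, the map $f$ sends the four sets under $\G_{n,e}$ bijectively onto the four sets under $\G'_{n,f_n(e)}$. Lemma \ref{unique} gives bijections
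\[Y_{n,e}\to Y'_{n,f_n(e)}\qquad\text{and}\qquad Z_{n,e}\to Z'_{n,f_n(e)}\]
that satisfy \eqref{commute}. Let $f_{n+1}$ be the union of $f$ and all these bijections. By definition \ref{deftower}(4), it is a well-defined bijection from $X_{n+1}$ onto $X'_{n+1}$.

Each set $W_\ell$ and each comparator is carried to its counterpart at some stage. Hence $\bigcup_nf_n$ is an isomorphism.
\end{proof}

\begin{lemma}\label{decode}
If a tower has $|X|=\kappa$, $|Q|=\lambda$ and $\kappa\ge\lambda^{++}$, then $\phi$ has a model of type $(\kappa,\lambda)$.
\end{lemma}
\begin{proof}
By lemma \ref{herbrand}(a), it is enough to show that
\[H=\{\ell:|W_\ell|>\lambda\}\]
is a solution over $X$. A countable union of sets of size at most $\lambda^+$ has size at most $\lambda^+$. So $|X_n|>\lambda^+$ for all sufficiently large $n$. Consequently every test over $X$ is a test over some $X_n$ with $|X_n|>\lambda^+$.

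Suppose that $H\cap D_r=\emptyset$ for a requirement $r$, and choose such an $n$ for $r$. Since $|D_r|\le\lambda$, we have $|C_r|\le\lambda<|X_n|$. Lemma \ref{bound}, applied to $\G_{n,r}$, gives $|X_n|\le|C_r|^+\le\lambda^+$. This is a contradiction.

Suppose that $p,\neg p\in H$ for an atom $p$, and choose such an $n$ for $p$. Both $W_p$ and $W_{\neg p}$ are larger than $Q$. Lemma \ref{bound}, applied to $\G_{n,p}$, gives $|X_n|\le|Q|^+=\lambda^+$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{build}
Let $\kappa\ge\lambda\ge\aleph_0$. If $\kappa=\lambda$, or if $\phi$ has a model of type $(\kappa,\lambda)$, then there is a tower with $|X|=|P|=\kappa$ and $|Q|=\lambda$.
\end{lemma}
\begin{proof}
Fix in advance disjoint sets $P$ and $Q$ of sizes $\kappa$ and $\lambda$. Fix also sets $X_0=P\cup Q\subseteq X_1\subseteq\cdots$ with $|X_{n+1}\setminus X_n|=\kappa$, and let $X$ be their union.

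If $\kappa>\lambda$, let $H$ be a solution over $X$, which exists by lemma \ref{herbrand}(b). If $\kappa=\lambda$, let $H$ be the set of all literals over $X$. In both cases $H$ meets every $D_r$. We construct the rest of the tower so that
\begin{equation}\label{sizes}
|W_\ell|=\kappa\ \text{ if }\ell\in H,\qquad |W_\ell|=\aleph_0\ \text{ if }\ell\notin H.
\end{equation}

Suppose that the sets $W_\ell\subseteq X_n$ of level less than $n$ have been defined. For the literals $\ell$ of level $n$, take pairwise disjoint sets $W_\ell$ outside $X$, with the sizes given by \eqref{sizes}. Then the hypothesis of lemma \ref{exists} holds for every test over $X_n$:
\begin{itemize}
\item For a requirement $r$, we have $|C_r|=\kappa=|X_n|$, because $H$ meets $D_r$.
\item For an atom $p$, we have $\min\{|W_p|,|W_{\neg p}|\}\le|Q|$. This is trivial if $\kappa=\lambda$. Otherwise one of $p$ and $\neg p$ is not in $H$, and its set is countable.
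\end{itemize}
So we can choose comparators $\G_{n,e}$ whose sets $Y_{n,e}$ and $Z_{n,e}$ have size at most $\kappa$. We take these sets disjoint from one another, from $X$ and from the $W_\ell$.

At most $\kappa$ new sets have been introduced, each of size at most $\kappa$. Each $Y_{n,e}$ maps onto $X_n$. So the union of the new sets has size exactly $\kappa$. Identify this union with $X_{n+1}\setminus X_n$ by any bijection, and transport the new data along it. This secures definition \ref{deftower}(4) at $n$ and preserves \eqref{sizes}. After $\omega$ steps we have a tower.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $\phi^*$ be the sentence of lemma \ref{axioms}. It has a countable model by lemma \ref{build} with $\kappa=\lambda=\aleph_0$. This model is unique up to isomorphism by lemma \ref{iso}, so $\phi^*$ is complete. Parts (1), (2) and (3) are lemmas \ref{iso}, \ref{decode} and \ref{build}.
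\end{proof}

We now make $Q$ countable.

\begin{theorem}\label{spectra}
For every sentence $\phi$ there is a complete sentence $\phi^\dagger$, with a predicate $P$ that is completely homogeneous for its countable model, such that:
\begin{enumerate}
\item if $\kappa\in\Spec(\phi)$, then $\phi^\dagger$ has a model $\N$ with $|\N|=|P^\N|=\kappa$;
\item if $\kappa\in\Spec(\phi^\dagger)$ and $\kappa\ge\aleph_2$, then $\kappa\in\Spec(\phi)$.
\end{enumerate}
If $\phi$ has an uncountable model, then $\Spec(\phi^\dagger)=\Spec(\phi)$. Every non-empty spectrum is the spectrum of a complete sentence.
\end{theorem}
\begin{proof}
Add a new predicate $U$ to the vocabulary of $\phi$. For infinite $\kappa$, the sentence $\phi$ has a model of size $\kappa$ if and only if it has one of type $(\kappa,\aleph_0)$. Let $\phi^\dagger$ be the conjunction of $\phi^*$ and the statement that new constants $k_n$, $n<\omega$, enumerate $Q$ without repetition.

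The countable model of $\phi^*$ expands to a model of $\phi^\dagger$. Given two countable models of $\phi^\dagger$, apply theorem \ref{main}(1) to any bijection between their sets $P$ and to the bijection that matches their constants. This shows that $\phi^\dagger$ is complete and that $P$ is completely homogeneous. Statements (1) and (2) are parts (3) and (2) of theorem \ref{main} for $\lambda=\aleph_0$.

If $\phi$ has an uncountable model, then both spectra contain $\aleph_0$ and $\aleph_1$, and they agree from $\aleph_2$ on. The only other non-empty spectrum is $\{\aleph_0\}$, which is the spectrum of the Scott sentence of $(\omega,<)$.
\end{proof}

\begin{remark}\label{sharp}
The bound $\aleph_2$ in (2) is optimal. By theorem \ref{hjorth}, a complete sentence whose countable model has a completely homogeneous predicate always has a model of size $\aleph_1$.
\end{remark}

\begin{remark}\label{absolute}
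The sentence $\phi^\dagger$ is written down from $\phi$ by a syntactic recipe that does not depend on which models $\phi$ has. So the same $\phi^\dagger$ satisfies theorem \ref{spectra} in every transitive model of ZFC in which $\phi$ is a sentence of \Lw.
\end{remark}

\section{Powersets and Other Consequences}\label{consequences}

The first theorem answers problems (1) and (2) of \cite{Powerset}.

\begin{theorem}\label{allhom}
Every characterizable cardinal belongs to \ch, and
\[\homch=\ch\setminus\{\aleph_0\}.\]
\end{theorem}
\begin{proof}
If $\phi$ characterizes an uncountable $\kappa$, then $\phi^\dagger$ homogeneously characterizes $\kappa$ by theorem \ref{spectra}. We noted above that $\aleph_0\in\ch$, and $\aleph_0\notin\homch$ by theorem \ref{hjorth}.
\end{proof}

Closure properties can now be checked with incomplete sentences. The next theorem answers problems (3) and (4) of \cite{Powerset}.

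\begin{theorem}\label{powers}
If $\kappa$ and $\lambda$ are characterizable, then $2^\kappa$ and $\lambda^\kappa$ belong to \homch.
\end{theorem}
\begin{proof}
Let $\phi_\kappa$ and $\phi_\lambda$ characterize $\kappa$ and $\lambda$, in disjoint vocabularies. Consider the sentence which says that:
\begin{itemize}
\item the predicates $K,L,F$ partition the universe;
\item $K$ is a model of $\phi_\kappa$ and $L$ is a model of $\phi_\lambda$;
\item a function $e:F\times K\to L$ is given, and the maps $e(f,\cdot)$, $f\in F$, are pairwise distinct.
\end{itemize}
Every model has size at most $\kappa+\lambda+\lambda^\kappa=\lambda^\kappa$. This size is attained when $|K|=\kappa$, $|L|=\lambda$ and $F$ consists of all functions from $K$ to $L$. So $\lambda^\kappa$ is characterizable and uncountable, and theorem \ref{allhom} applies. Finally, $2^\kappa=\kappa^\kappa$.
\end{proof}

The class \ch\ is closed under successors and countable suprema \cite{Hjorth,Notes}. So theorem \ref{powers} contains the main theorem of \cite{Powerset}, together with the case $\beta_1=0$. Problem (5) of that paper asks for further closure properties, and the same argument gives a general one.

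\begin{theorem}
Let $\theta$ be a sentence with a distinguished predicate $U$, and let $\lambda\in\ch$. Suppose that $\kappa\ge\lambda$ is the largest size of a model of $\theta$ with $|U|\le\lambda$. Then $\kappa\in\ch$.
\end{theorem}
\begin{proof}
Take the sentence that describes the disjoint union of a model of $\theta$ and a model of a sentence characterizing $\lambda$, together with an injection of $U$ into the latter. It characterizes $\kappa$. Apply theorem \ref{allhom}.
\end{proof}

For example, if $\lambda\in\ch$ and there is a largest size of a linear order with a dense subset of size $\lambda$, then that size is in \ch.

We turn to the alephs. L\"ucke and Souldatos \cite{LS} showed that ZFC does not decide which of Hjorth's sentences characterizes $\aleph_2$. The problem of defining a sequence of characterizing sentences in ZFC is recorded in \cite{BB} and discussed in \cite{LS}.

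\begin{theorem}\label{alephs}
For each $0<\alpha<\omega_1$ there is a complete sentence, explicitly defined from $\alpha$, that homogeneously characterizes $\aleph_\alpha$. It does so in every transitive model of ZFC in which $\alpha$ is a countable ordinal.
\end{theorem}
\begin{proof}
Let $\chi_\alpha$ be the standard sentence which says that:
\begin{itemize}
\item $<$ is a linear order, and $(I_\beta)_{\beta\le\alpha}$ is an increasing sequence of predicates, continuous at limits, with $I_\alpha$ the universe;
\item $I_0$ is enumerated by countably many constants;
\item for $\beta<\alpha$ and $x\in I_{\beta+1}$, a function $g_\beta(x,\cdot)$ maps $\{y\in I_{\beta+1}:y<x\}$ injectively into $I_\beta$.
\end{itemize}
A linear order in which each element has at most $\mu$ predecessors has size at most $\mu^+$, for infinite $\mu$. So $|I_\beta|\le\aleph_\beta$ by induction. Taking $I_\beta=\omega_\beta$ gives a model of size $\aleph_\alpha$. Thus $\chi_\alpha$ characterizes $\aleph_\alpha$, and $\chi_\alpha^\dagger$ is as required by theorem \ref{spectra} and remark \ref{absolute}.
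\end{proof}

It was conjectured in \cite{Notes,Powerset} that a cardinal in \ch\ lies outside \homch\ exactly when its cofinality is $\omega$. The case $\alpha=\omega$ of theorem \ref{alephs} refutes this in ZFC.

Sinapova and Souldatos \cite{SS} asked for a complete sentence with a right-open spectrum, and for one whose spectrum is consistently right-open and consistently right-closed. Both exist.

\begin{corollary}
There is a complete sentence with spectrum $[\aleph_0,\aleph_\omega)$. There is also a single complete sentence with all the properties listed for $\psi$ in theorem \ref{kurepa}.
\end{corollary}
\begin{proof}
For the first statement, apply theorem \ref{spectra} to $\bigvee_{0<n<\omega}\chi_n$. For the second, ZFC proves that $\psi$ has an uncountable model. Hence it proves $\Spec(\psi^\dagger)=\Spec(\psi)$.
\end{proof}

The last corollary uses the two-cardinal form of the main theorem. Compare \cite[Open Question 1.7]{BS}.

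\begin{corollary}
There is a complete sentence with a predicate $Q$ such that every model $\N$ satisfies $|\N|\le|Q^\N|^+$, and for every infinite $\lambda$ some model has $|\N|=\lambda^+$ and $|Q^\N|=\lambda$.
\end{corollary}
\begin{proof}
Let $\phi$ say that $<$ is a linear order and that, for each $x$, a function $g(x,\cdot)$ maps $\{y:y<x\}$ injectively into $U$. For infinite $\kappa\ge\lambda$, it has a model of type $(\kappa,\lambda)$ if and only if $\kappa\le\lambda^+$. Apply theorem \ref{main}.
\end{proof}

\section{Open problems}

The following questions are not settled by the results above.

\begin{enumerate}
\item Theorem \ref{main}(2) gives no information when $\kappa\le\lambda^+$. Is there, for every $\phi$, a complete sentence that has models of the same types $(\kappa,\lambda)$ as $\phi$ for all infinite $\lambda\le\kappa$ with $\kappa\ge\aleph_2$?

\item Shelah conjectured that if $\aleph_{\omega_1}<2^{\aleph_0}$, then every sentence with a model of size $\aleph_{\omega_1}$ has one of size $2^{\aleph_0}$; see \cite{Shelah,SS}. By theorem \ref{spectra}, the conjecture is equivalent to its restriction to complete sentences. Is it provable in ZFC?

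\item The passage from $\phi$ to $\phi^\dagger$ controls only the cardinalities in which models exist. Is there a similar theorem for the cardinalities in which amalgamation holds, or for those in which maximal models exist?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BB}
J.~T. Baldwin and W.~Boney, \emph{Hanf numbers and presentation theorems in AECs}, arXiv:1511.02935.

\bibitem{BFKL}
J.~T. Baldwin, S.-D. Friedman, M.~Koerwien and M.~C. Laskowski, \emph{Three red herrings around Vaught's conjecture}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3673--3694.

\bibitem{BKL}
J.~T. Baldwin, M.~Koerwien and M.~C. Laskowski, \emph{Disjoint amalgamation in locally finite AEC}, J. Symb. Log. \textbf{82} (2017), 98--119.

\bibitem{BKS}
J.~T. Baldwin, M.~Koerwien and I.~Souldatos, \emph{The joint embedding property and maximal models}, Arch. Math. Logic \textbf{55} (2016); arXiv:1501.07316.

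\bibitem{BS}
J.~T. Baldwin and I.~Souldatos, \emph{Complete \Lw-sentences with maximal models in multiple cardinalities}, arXiv:1508.06620.

\bibitem{Baumgartner}
J.~E. Baumgartner, \emph{The Hanf number for complete $L_{\omega_1,\omega}$-sentences (without GCH)}, J. Symb. Log. \textbf{39} (1974), 575--578.

\bibitem{Hjorth}
G.~Hjorth, \emph{Knight's model, its automorphism group, and characterizing the uncountable cardinals}, J. Math. Log. \textbf{2} (2002), 113--144.

\bibitem{Keisler}
H.~J. Keisler, \emph{Model theory for infinitary logic}, North-Holland, 1971.

\bibitem{LS}
P.~L\"ucke and I.~Souldatos, \emph{Non-absoluteness of Hjorth's cardinal characterization}, arXiv:2109.07310.

\bibitem{Malitz}
J.~Malitz, \emph{The Hanf number for complete $L_{\omega_1,\omega}$ sentences}, The syntax and semantics of infinitary languages, Lecture Notes in Math. 72, Springer, 1968, 166--181.

\bibitem{Shelah}
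S.~Shelah, \emph{Borel sets with large squares}, Fund. Math. \textbf{159} (1999), 1--50.

\bibitem{SS}
D.~Sinapova and I.~Souldatos, \emph{Kurepa trees and spectra of \Lw-sentences}, arXiv:1705.05821.

\bibitem{Linear}
I.~Souldatos, \emph{Linear orderings and powers of characterizable cardinals}, Ann. Pure Appl. Logic \textbf{163} (2012), 225--237.

\bibitem{Powerset}
I.~Souldatos, \emph{Characterizing the powerset by a complete (Scott) sentence}, arXiv:1205.3522.

\bibitem{Notes}
I.~Souldatos, \emph{Notes on cardinals that are characterizable by a complete (Scott) sentence}, Notre Dame J. Form. Log. \textbf{55} (2014); arXiv:1007.2426.

\end{thebibliography}

\end{document}
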